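# A Cauchy–Schwarz proof of the norm convergence of nonconventional ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Tao–Austin theorem: multiple ergodic averages of commuting $\mathbb Z^r$-actions converge in $L^2$ along every Følner sequence, with arbitrary base points, to a limit independent of these choices. The theorem follows from a single inequality for finite sums, proved by induction with one application of Cauchy–Schwarz per action. Combined with an algebraic lemma of Walsh, the same computation gives a polynomial bound on the number of fluctuations of nilpotent polynomial ergodic averages.

## 1. Introduction

Let $(X,\mu)$ be a probability space. A *Følner sequence* in $\mathbb Z^r$ is a sequence of finite nonempty sets $I_N$ such that $|(I_N+n)\triangle I_N|/|I_N|\to0$ for every $n\in\mathbb Z^r$. We prove the main theorem of [1].

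**Theorem 1 (Tao, Austin).** *Let $T_1,\dots,T_d$ be commuting measure-preserving actions of $\mathbb Z^r$ on $(X,\mu)$, and let $f_1,\dots,f_d\in L^\infty(\mu)$. For every Følner sequence $(I_N)$ and every sequence $(a_N)$ in $\mathbb Z^r$, the averages*

$$A_N=\frac1{|I_N|}\sum_{n\in I_N+a_N}\ \prod_{i=1}^d f_i\circ T_i^n$$

*converge in $L^2(\mu)$. The limit does not depend on $(I_N)$ or $(a_N)$.*

### Previous proofs

Tao [11] proved the case $r=1$, $I_N+a_N=\{1,\dots,N\}$, following special cases due to Conze–Lesigne, Zhang, Host–Kra, Ziegler and Frantzikinakis–Kra. Austin [1] proved the statement above. The known arguments, some of which treat only Tao's case, fall into four groups.

* **Regularity.** Tao's proof is finitary and modelled on hypergraph regularity. Towsner [13] gave a nonstandard version.

* **Extensions.** Austin [1] passes to a "pleasant" extension, an inverse limit of Furstenberg self-joinings. Host [8] uses box seminorms and a single "magic" extension. De la Rue [10] presents Austin's proof through sated extensions.

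* **Walsh's method.** Walsh [15] proved convergence more generally for polynomial sequences in nilpotent groups, and Zorin-Kranich [16] extended this to amenable groups. Walsh splits one function into structured, random and small parts by the Hahn–Banach theorem, and runs a nested induction on metastability bounds. There are shorter infinitary variants. Tao's [12] uses nonstandard analysis, and Austin's [2] uses couplings. The recent one of Liu [9, §3] uses a two-index Cauchy criterion, weak-* limits of measures and an energy decrement. I regard the proofs in this group as the simplest previously known.

* **Harmonic analysis.** Van Doorn, Durcik, Roos, Slavíková and Thiele [4] recently proved that Tao's averages have bounded $q$-variation in $L^2$ for $d\ge2$ and $q>2^{d-1}$. This extends earlier results for $d=2$ (see [5]) and $d=3$. It is the strongest quantitative result I know, and its proof is a long real-variable argument.

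### What is new

**The proof of Theorem 1.** Section 2 contains the whole proof. It uses the triangle inequality, Cauchy–Schwarz and the completeness of $L^2$. It needs no decomposition of a function, no factor, extension or joining, no compactness or ultrafilter, and no metastability. It does not assume the mean ergodic theorem.

Two ingredients come from Walsh. The dual functions $v_k$ and the change of variable in (4) below are adapted from [15, Lemma 3.4]. The device of expanding the square of a sum of vectors attached to different scales appears in [15, Proposition 2.3], following Gowers [7]. Also, bounds that save a power of the number of scales appear in [6] and [4].

The simplification comes from two choices.

1. We dualize *differences* of averages. The resulting dual functions are themselves almost orthogonal on average, so no decomposition is needed.
2. The induction hypothesis bounds a *sum of norms over scales*. Such a bound survives averaging, by the triangle inequality. This replaces Walsh's iterated pigeonholing and the limiting constructions of the infinitary variants.

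**A fluctuation bound.** Avigad and Rute [3] asked whether Walsh's averages admit uniform bounds on the number of fluctuations; see also [14, §6]. The linear commuting case is covered by [4]. Theorem 3 gives a polynomial bound in the nilpotent polynomial case, which to my knowledge is new. It is proved in Section 3 and is not needed for Theorem 1.

## 2. Proof of Theorem 1

Write $T_i^nf=f\circ T_i^n$. These operators commute, respect products and preserve integrals. Let $\mathcal B$ be the set of measurable functions $X\to[-1,1]$.

A *weight* is a finitely supported function $w:\mathbb Z^r\to\mathbb R$ with $\sum_n w(n)=0$ and $\sum_n|w(n)|\le1$. Call weights $w_1,\dots,w_K$ *separated* if

$$\sum_m|w_k(m+n)-w_k(m)|\le\frac1K\qquad\text{whenever } j<k \text{ and } w_j(n)\ne0. \tag{1}$$

Given such weights, put

$$D_j(f_1,\dots,f_d)=\sum_n w_j(n)\prod_{i=1}^dT_i^nf_i .$$

**Proposition 2.** *If $w_1,\dots,w_K$ are separated, then for all $f_1,\dots,f_d\in\mathcal B$,*

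$$\sum_{j=1}^K\|D_j(f_1,\dots,f_d)\|_1\le C_d:=3K^{1-2^{-d}}.$$

*Proof.* We fix the weights and induct on $d$. For $d=0$ the product is empty, so $D_j=\sum_nw_j(n)=0$. Let $d\ge1$, and let $S$ be the sum to be estimated.

**Step 1: Cauchy–Schwarz.** Define

$$u_k=\operatorname{sgn}D_k(f_1,\dots,f_d),\qquad v_k=\sum_m w_k(m)\,T_d^{-m}\Big(u_k\prod_{i<d}T_i^mf_i\Big).$$

Both functions lie in $\mathcal B$. Since $T_d^m$ preserves $\mu$,

$$\int h\,v_k\,d\mu=\int u_k\,D_k(f_1,\dots,f_{d-1},h)\,d\mu\qquad\text{for all }h\in\mathcal B. \tag{2}$$

In particular, $S=\int f_d\sum_kv_k\,d\mu$ and $\int v_kv_j\,d\mu\le\|D_j(f_1,\dots,f_{d-1},v_k)\|_1$. By Cauchy–Schwarz,

$$S^2\le\int\Big(\sum_{k=1}^Kv_k\Big)^2d\mu\le K+2\sum_{k=1}^K\sum_{j<k}\|D_j(f_1,\dots,f_{d-1},v_k)\|_1. \tag{3}$$

**Step 2: the cross terms involve one action fewer.** For $i<d$, put $f_{i,m}=f_i\cdot T_d^{-m}T_i^mf_i\in\mathcal B$. Replacing $m$ by $m+n$ in the definition of $v_k$ and using commutativity, we get

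$$\Big(\prod_{i<d}T_i^nf_i\Big)\,T_d^nv_k=\sum_m w_k(m+n)\,(T_d^{-m}u_k)\prod_{i<d}T_i^nf_{i,m}. \tag{4}$$

Suppose $j<k$ and $w_j(n)\neq0$. By (1), changing $w_k(m+n)$ to $w_k(m)$ alters the right side of (4) by at most $1/K$ pointwise. Multiplying by $w_j(n)$ and summing over $n$ therefore gives

$$|D_j(f_1,\dots,f_{d-1},v_k)|\le\frac1K+\sum_m|w_k(m)|\,\big|D_j(f_{1,m},\dots,f_{d-1,m})\big|.$$

Integrate and sum over $j<k$. The functions $f_{i,m}$ do not depend on $j$, so the induction hypothesis applies for each $m$. Since $\sum_m|w_k(m)|\le1$, we obtain

$$\sum_{j<k}\|D_j(f_1,\dots,f_{d-1},v_k)\|_1\le\frac{k-1}K+C_{d-1}. \tag{5}$$

Substituting (5) into (3) gives

$$S^2\le2K+2KC_{d-1}=2K+6K^{2-2^{1-d}}\le9K^{2-2^{1-d}}=C_d^2.\qquad\blacksquare$$

*Proof of Theorem 1.* By multilinearity we may assume that all $f_i\in\mathcal B$. The sets $F_N=I_N+a_N$ form a Følner sequence. Thus $\sigma_N=1_{F_N}/|F_N|$ satisfies

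$$\sum_m|\sigma_N(m+n)-\sigma_N(m)|\to0\qquad\text{for each }n\in\mathbb Z^r. \tag{6}$$

Suppose that $(A_N)$ is not Cauchy in $L^1$. Then for some $\varepsilon>0$ there are pairs $(M,N)$, with both entries arbitrarily large, such that $\|A_N-A_M\|_1\ge\varepsilon$.

Fix any $K$. Choose $K$ such pairs $(M_k,N_k)$ one after another, and put $w_k=\frac12(\sigma_{N_k}-\sigma_{M_k})$. At stage $k$, condition (1) concerns only finitely many $n$, so by (6) it holds if $M_k$ and $N_k$ are chosen large enough. We obtain separated weights with $D_k(f_1,\dots,f_d)=\frac12(A_{N_k}-A_{M_k})$. Proposition 2 gives $K\varepsilon/2\le3K^{1-2^{-d}}$, that is,

$$K\le(6/\varepsilon)^{2^d}. \tag{7}$$

This is a contradiction, since $K$ was arbitrary.

Hence $(A_N)$ is Cauchy in $L^1$. As $\|A_N-A_M\|_2^2\le2\|A_N-A_M\|_1$, it converges in $L^2$.

Finally, interleaving two choices of $(I_N+a_N)$ gives another Følner sequence. The averages converge along it, so the two limits agree. $\blacksquare$

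## 3. A by-product: fluctuations of nilpotent averages

We identify invertible measure-preserving transformations with the operators they induce on functions. Let $G$ be a nilpotent group of such operators. Consider maps $g_1,\dots,g_d:\mathbb Z^r\to G$ of the form

$$g_i(n)=R_1^{p_{i,1}(n)}\cdots R_t^{p_{i,t}(n)}, \tag{8}$$

where $R_1,\dots,R_t\in G$ and the $p_{i,s}$ are integer-valued polynomials. Part (a) of the next theorem is Walsh's theorem [15]. Part (b) is the new statement.

**Theorem 3.** *Let $f_1,\dots,f_d\in\mathcal B$, let $(F_N)$ be a Følner sequence in $\mathbb Z^r$, and put*

$$A_N=\frac1{|F_N|}\sum_{n\in F_N}\prod_{i=1}^dg_i(n)f_i .$$

*(a) The averages $A_N$ converge in $L^2$ to a limit independent of $(F_N)$.*

*(b) Let $r=1$ and $F_N=\{1,\dots,N\}$. Suppose that $0<\varepsilon\le1$, that $M_1<N_1\le M_2<N_2\le\dots\le M_J<N_J$, and that $\|A_{N_j}-A_{M_j}\|_1\ge\varepsilon$ for every $j$. Then*

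$$J=O_c\big(\varepsilon^{-2^c-1}\log(2/\varepsilon)\big),$$

*where $c$ depends only on $d$, the nilpotency class of $G$ and the largest degree of the polynomials.*

A jump of size $\varepsilon$ in $L^2$ has size at least $\varepsilon^2/2$ in $L^1$. So (b) also bounds the number of $L^2$ jumps polynomially.

### The algebraic input

We use Walsh's notion of complexity, in the form given in [16, §4]. A *system* is a tuple $\mathbf g=(g_0,\dots,g_\ell)$ of maps $\mathbb Z^r\to G$ with $g_0\equiv1$. For $\ell\ge1$ and $m\in\mathbb Z^r$, its *$m$-reduction* is

$$\mathbf g_m^*=(g_0,\dots,g_{\ell-1},\ g_{0,m},\dots,g_{\ell-1,m}),\qquad g_{i,m}(n)=g_\ell(n)\,g_\ell(n+m)^{-1}g_i(n+m).$$

For integers $c\geq 0$, the property "has complexity at most $c$" is generated by three rules.

1. The trivial system $(1)$ has complexity at most $c$ for every $c\ge0$.
2. Suppose $\mathbf g$ has complexity at most $c$. Then so does every system each of whose entries has the form $n\mapsto g_i(n)\gamma$ for some $i$ and some $\gamma\in G$.
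3. If every $\mathbf g_m^*$ has complexity at most $c-1$, then $\mathbf g$ has complexity at most $c$.

We quote the following purely group-theoretic fact.

**Lemma 4** (Walsh [15, Theorem 4.2]; in this uniform form, Zorin-Kranich [16, §4]). *For maps of the form (8), the system $(1,g_1,\dots,g_d)$ has complexity at most some finite $c$, depending only on $d$, the nilpotency class of $G$ and the largest degree of the polynomials.*

### Proof of Theorem 3

Fix separated weights $w_1,\dots,w_K$, and write

$$D_j^{\mathbf g}(f_0,\dots,f_\ell)=\sum_nw_j(n)\prod_{i=0}^\ell g_i(n)f_i.$$

We claim that every system $\mathbf g$ of complexity at most $c$ satisfies

$$\sum_{j=1}^K\|D_j^{\mathbf g}(f_0,\dots,f_\ell)\|_1\le C_c=3K^{1-2^{-c}}\qquad\text{for all }f_0,\dots,f_\ell\in\mathcal B. \tag{9}$$

It suffices to check that property (9) obeys the three rules.

*Rule 1.* For the trivial system, $D_j^{\mathbf g}(f_0)=f_0\sum_nw_j(n)=0$.

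*Rule 2.* Absorb each constant $\gamma$ into the function it acts on. Multiply together the functions attached to the same $g_i$, and attach the function $1$ to any unused $g_i$. This rewrites the sums for the new system as sums for $\mathbf g$, with functions in $\mathcal B$ that do not depend on $j$.

*Rule 3.* Put

$$u_k=\operatorname{sgn}D_k^{\mathbf g}(f_0,\dots,f_\ell),\qquad v_k=\sum_mw_k(m)\,g_\ell(m)^{-1}\Big(u_k\prod_{i<\ell}g_i(m)f_i\Big).$$

Step 1 above did not use commutativity, so (2) and (3) hold for $D_j^{\mathbf g}(f_0,\dots,f_{\ell-1},\cdot\,)$. Identity (4) becomes

$$\Big(\prod_{i<\ell}g_i(n)f_i\Big)\,g_\ell(n)v_k=\sum_mw_k(m+n)\Big(\prod_{i<\ell}g_i(n)f_i\Big)\,g_{0,m}(n)(u_kf_0)\prod_{0<i<\ell}g_{i,m}(n)f_i .$$

For $j<k$, condition (1) then gives

$$|D_j^{\mathbf g}(f_0,\dots,f_{\ell-1},v_k)|\le\frac1K+\sum_m|w_k(m)|\,\big|D_j^{\mathbf g_m^*}(f_0,\dots,f_{\ell-1},\,u_kf_0,f_1,\dots,f_{\ell-1})\big|.$$

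The systems and functions on the right do not depend on $j$. So (9) for the reductions gives (5) with $C_{c-1}$ in place of $C_{d-1}$. By (3), the square of the left side of (9) is at most $2K+2KC_{c-1}\le C_c^2$. This proves the claim.

**(a)** Take $c$ from Lemma 4 and $f_0=1$. The proof of Theorem 1 now applies with (9) in place of Proposition 2. In particular, (7) holds with $c$ in place of $d$.

**(b)** Put

$$K=\big\lfloor(6/\varepsilon)^{2^c}\big\rfloor+1,\qquad L=1+\big\lceil(2/\varepsilon)\log(2K)\big\rceil,\qquad\sigma_N=\tfrac1N1_{\{1,\dots,N\}}.$$

For $M<N$ we have $\|A_N-A_M\|_1\le\sum_n|\sigma_N(n)-\sigma_M(n)|=2(1-M/N)$. Hence $M_j/N_j\le1-\varepsilon/2\le e^{-\varepsilon/2}$ for every $j$. It follows that, when $j+L\le J$,

$$M_{j+L}\ge N_{j+L-1}\ge e^{(L-1)\varepsilon/2}N_j\ge2KN_j. \tag{10}$$

For $M<N$, the weight $w=\frac12(\sigma_N-\sigma_M)$ is supported in $\{1,\dots,N\}$ and satisfies

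$$\sum_m|w(m+n)-w(m)|\le\frac{2n}M\qquad(n\ge1). \tag{11}$$

Suppose $J>(K-1)L$. By (10) and (11), the pairs $(M_j,N_j)$ with $j=1,\,1+L,\dots,1+(K-1)L$ give $K$ separated weights. As in (7), this forces $K\le(6/\varepsilon)^{2^c}$, contrary to the choice of $K$. Therefore

$$J\le(K-1)L=O_c\big(\varepsilon^{-2^c-1}\log(2/\varepsilon)\big).\qquad\blacksquare$$

For Tao's averages one may take $c=d$ and use Proposition 2 directly, without Lemma 4. The resulting fluctuation bound is weaker than the one that follows from [4].
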